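\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\pp}{\partial^\varphi}
\newcommand{\np}{\nabla^\varphi}
\newcommand{\cn}{\overline\nabla}
\newcommand{\Db}{\overline D}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\tv}{\tilde v}
\newcommand{\tp}{\tilde p}
\newcommand{\tU}{\tilde U}
\newcommand{\tV}{\tilde V}
\newcommand{\tQ}{\tilde Q}
\newcommand{\bb}{\mathbf b}
\newcommand{\NN}{\mathbf N}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
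\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\io}{\int_\Omega}
\newcommand{\is}{\int_\Sigma}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\dv}{div}

\title{\bf Compressible Gravity-Capillary Water Waves with Vorticity:\\
A Short Proof of Well-Posedness by Yosida Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of C.~Luo and J.~Zhang on the local
well-posedness of 3D compressible gravity-capillary water waves with vorticity.
The velocity is in $H^4$, the surface is in $H^5$, no regularity is lost, and the
estimates are uniform in the Mach number. Solutions are obtained from a Yosida
approximation along the material derivative, which is solved by the
Lax--Milgram lemma and linear transport. A single estimate gives the uniform
bounds, uniqueness and Lipschitz dependence on the data. Under the
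Rayleigh--Taylor sign condition it is also uniform in the surface tension, and it
yields the incompressible and zero surface tension limits.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider a layer of inviscid isentropic liquid that fills
$\{x'\in\Sigma,\ -b<x_3<\psi(t,x')\}$, where $b>10$ and $\Sigma$ is $\R^2$ or $\T^2$.
Its velocity $u$, density $\varrho$ and pressure $\mathsf p$ obey
\begin{equation}\label{euler}
\varrho(\p_t+u\cdot\nabla)u+\nabla\mathsf p=-\varrho ge_3,\qquad
\p_t\varrho+\nabla\cdot(\varrho u)=0,\qquad \mathsf p=\mathsf p(\varrho),
\end{equation}
with $g>0$. The bottom is impermeable and the upper surface moves with the liquid.
On that surface $\mathsf p=\sigma\cH(\psi)$, where $\sigma>0$ and
\[
\cH(\psi)=-\cn\cdot G(\cn\psi),\qquad G(\xi)=\xi/\sqrt{1+|\xi|^2},\qquad
\cn=(\p_1,\p_2).
\]

\subsection{Fixing the fluid domain}
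We use the coordinates of \cite{LZ}. Let $\Om=\Sigma\times(-b,0)$, with top $\Sigma$
and bottom $\Sigma_b$. Fix $\chi\in C_c^\infty(-b,0]$ equal to $1$ near $0$, and put
\[
\phi=\chi(x_3)\psi,\quad \varphi=x_3+\phi,\quad J=\p_3\varphi,\quad
\NN=(-\cn\phi,1),\quad N=\NN|_\Sigma .
\]
Let $v,\rho,q$ be the pullbacks of $u,\varrho,\mathsf p$ by $x\mapsto(x',\varphi)$.
The Eulerian derivatives become the commuting operators
$\pp_\mu=\p_\mu-J^{-1}\p_\mu\phi\,\p_3$, $\mu=t,1,2,3$.
For any vector field $u=(\bar u,u_3)$,
\begin{equation}\label{piola}
J\,\np\cdot u=\dv(Bu),\qquad\text{where } Bu:=(J\bar u,\ u\cdot\NN).
\end{equation}

\subsection{The equation of state and the Mach number}
The Mach number $\lam$ ranges over a bounded subset of $(0,\infty)$. We assume that
\begin{equation}\label{eos}
\log\rho=F_\lam(\lam^2q),\qquad F_\lam(0)=0,\qquad F_\lam'\ge c>0,\qquad
\|F_\lam\|_{C^5(I)}\le c^{-1},
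\end{equation}
where $F_\lam$ is smooth on an open interval $I\ni0$ and $c,I$ are fixed.
The Tait law is the case $F_\lam(s)=\gamma^{-1}\log(1+\gamma s)$.
We write $\kappa=\lam^2F_\lam'(\lam^2q)$, which is comparable to $\lam^2$.

\subsection{The formulation with modified pressure}
Choose a reference density $\rho_e(x_3)$ and set $q_e(x_3)=-g\int_0^{x_3}\rho_e$.
If $\Sigma=\T^2$, take $\rho_e=1$. If $\Sigma=\R^2$, take the state of rest,
$\log\rho_e=F_\lam(\lam^2q_e)$ on $[-b,0]$, extended smoothly to $\R$ with
$\rho_e-1=O(\lam^2)$ in $C^5$. With $p=q-q_e(\varphi)$ and $D=\pp_t+v\cdot\np$,
the problem reads
\begin{equation}\label{sys}
\begin{cases}
\rho Dv+\np p=f_1,\qquad \kappa Dp+\np\cdot v=\kappa f_2&\text{in }\Om,\\
\p_t\psi=v\cdot N,\qquad p=-q_e(\psi)+\sigma\cH(\psi)&\text{on }\Sigma,\\
v_3=0&\text{on }\Sigma_b,
\end{cases}
\end{equation}
where $f_1=-g(\rho-\rho_e(\varphi))e_3$ and $f_2=g\rho_e(\varphi)v_3$.
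The quantities $\rho,\ \kappa/\lam^2,\ f_1,\ f_2$ are smooth functions of
$(\varphi,v,\lam p)$, locally bounded in $C^4$ uniformly in $\lam$.
On $\R^2$ the sources vanish when $(\psi,v,p)=0$.

\begin{rmk}\label{rmk:normal}
In \cite{LZ} one has $\Sigma=\R^2$, $\rho_e=1$ and $p=q+g\varphi$, and the energy
contains the $L^2$ norms of $\rho-1$, $\psi$ and $p$. These cannot all be finite,
since together they would force $gx_3\in L^2(\Om)$. We therefore prove both natural
readings of the statement. On $\T^2$ we keep the system and the energy of \cite{LZ}
unchanged. On $\R^2$ we measure the solution from the state of rest.
\end{rmk}

\subsection{An overview of previous results}
Without surface tension, local existence for a compressible liquid was proved by
Lindblad \cite{Lin} and Trakhinin \cite{Tra} through Nash--Moser iteration.
For gravity waves it was proved without loss of regularity in \cite{LZ0}.
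T.~Luo and R.~Zhang \cite{TLRZ} recently obtained Hadamard well-posedness in $H^s$,
$s>3$, by a regularized time discretization.

With surface tension, Coutand, Hole and Shkoller \cite{CHS} used a parabolic
regularization in Lagrangian coordinates, and Trakhinin and Wang \cite{TW} used
Nash--Moser iteration. Huang, Li and Wang \cite{HLW} treated 2D domains with contact
points by iterating on a geometric formulation. These works fix the sound speed.
A priori estimates uniform in the sound speed were obtained in \cite{LL,DL}.

The closest work is that of C.~Luo and J.~Zhang \cite{LZ}, who combine existence
with estimates uniform in $\lam$ and $\sigma$. They mollify the geometry and add a
boundary viscosity. They solve the linearized hyperbolic boundary problem by duality,
after a second regularization, and then run a Picard iteration. Separate high-order
estimates are needed for the approximate problem, for its linearization, for
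differences of iterates and for differences of solutions. J.~Zhang \cite{Z} extended
the approach by approximation and iteration to current-vortex sheets, in anisotropic
Sobolev spaces.

\subsection{The goal of this paper}
Our aim is to prove the well-posedness theorem and the limit theorem of \cite{LZ}
with one regularized system and one estimate. We use no existence theory for
hyperbolic boundary problems, no mollifier commutators, no elliptic div-curl estimate,
and no lemma from \cite{LZ}. The outside tools are Sobolev calculus and the standard
theory of linear elliptic and transport equations.

\subsection{The main theorems}
Write $\|\cdot\|_s$ and $|\cdot|_s$ for the norms of $H^s(\Om)$ and $H^s(\Sigma)$.
The energy of \cite{LZ} is
\[
E=\|\rho-\rho_e(\varphi)\|_0^2+g|\psi|_0^2
+\sum_{k=0}^4\Big(\|\p_t^kv\|_{4-k}^2+\|\sqrt\kappa\,\p_t^kp\|_0^2
+\sigma|\cn\p_t^k\psi|_{4-k}^2\Big)+\sum_{k=0}^3\|\nabla\p_t^kp\|_{3-k}^2 .
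\]
For two solutions, with $[h]=h-h'$, their distance is measured by
\[
[E]=g|[\psi]|_0^2+\sum_{k=0}^3\Big(\|\p_t^k[v]\|_{3-k}^2
+\|\sqrt\kappa\,\p_t^k[p]\|_0^2+\sigma|\cn\p_t^k[\psi]|_{3-k}^2\Big)
+\sum_{k=0}^2\|\nabla\p_t^k[p]\|_{2-k}^2 .
\]
At $t=0$, time derivatives are computed from the interior equations and the kinematic
condition. We call data
$(\psi_0,v_0,\rho_0-\rho_e(\varphi_0))\in H^5(\Sigma)\times H^4(\Om)\times H^4(\Om)$
\emph{admissible} if $E(0)<\infty$, $|\psi_0|_\infty\le1$, and
\begin{equation}\label{compat}
D^k(q-\sigma\cH)=0\ \text{ on }\Sigma,\qquad \p_t^kv_3=0\ \text{ on }\Sigma_b
\qquad(t=0,\ 0\le k\le3).
\end{equation}
Since $D$ is tangent to $\Sigma$, one may replace $D^k$ by $\p_t^k$ here.
We also require that $J\ge\nu$ and $\operatorname{dist}(\lam^2q,\R\setminus I)\ge\nu$
at $t=0$, for a fixed $\nu>0$. For the cutoff used in \cite{LZ}, $J\ge1/2$ is automatic.
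A \emph{solution} always has $E$ bounded, $\inf J>0$, and $\lam^2q$ in a compact
subset of $I$.

\begin{thm}[\textbf{Local well-posedness}]\label{thm1}
Let $\sigma>0$ and let the data be admissible. There is $T>0$, depending on $\sigma$
and on an upper bound for $E(0)$ but not on $\lam$, such that \eqref{sys} has a unique
solution on $[0,T]$. It satisfies
\[
\sup_{0\le t\le T}E(t)\le C(\sigma^{-1})P(E(0)),\qquad
\sup_{0\le t\le T}|\psi(t)|_\infty\le2,
\]
with $P$ continuous and independent of $\lam$ and $\sigma$. For two sets of admissible
data obeying the same upper bound,
\[
\sup_{0\le t\le T}[E](t)\le C\,[E](0),
\]
where $C$ depends on $\sigma$ and on that bound, but not on $\lam$.
\end{thm}

\begin{thm}[\textbf{Incompressible and zero surface tension limits}]\label{thm2}
Let $\sigma$ range over a bounded set, and consider admissible data with
$-\p_3q_0\ge\nu$ on $\Sigma$ and $E(0)+|\psi_0|_4^2\le K$. Then $T$ can be chosen to
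depend only on $K$, and $E+|\psi|_4^2\le P(K)$ on $[0,T]$.

Suppose also that $\lam,\sigma\to0$ and $(\psi_0,v_0)\to(\xi_0,w_0)$ in
$H^4(\Sigma)\times H^4(\Om)$. Then $(\psi,v,\rho-\rho_e(\varphi))\to(\xi,w,0)$
weakly-$*$ in $L^\infty(0,T;H^4)$, and strongly in $C([0,T];H^{4-\delta}_{\rm loc})$
for every $\delta>0$. The limit has data $(\xi_0,w_0)$ and solves
\begin{equation}\label{inc}
Dw+\np\pi=0,\quad \np\cdot w=0\ \text{ in }\Om;\qquad
\p_t\xi=w\cdot N,\quad\pi=g\xi\ \text{ on }\Sigma;\qquad w_3=0\ \text{ on }\Sigma_b,
\end{equation}
where $\varphi$, $N$ and $D$ are formed from $(\xi,w)$.
\end{thm}

\begin{rmk}
Besides Remark~\ref{rmk:normal}, three points of comparison with \cite{LZ} should be
noted. The bounds on the equation of state are listed there up to order four; we list
the fifth derivative too, because both proofs differentiate $\kappa$ four times.
The stability bound is printed there for $E$, but the proof concerns $[E]$.
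The uniform bound on $E(0)$ in Theorem~\ref{thm2} is required there in the discussion
after the theorem. We do not treat the two further results of \cite{LZ} on smoother
data, namely higher regularity and the estimate with weaker weights on time derivatives.
\end{rmk}

\subsection*{List of Notations}
\begin{itemize}
\item $\p=(\p_t,\p_1,\p_2,\p_3)$, and multi-indices include time. At a fixed time,
$\|h\|_{(k)}=\sum_{|\alpha|\le k}\|\p^\alpha h\|_0$ and
$|h|_{(k)}=\sum_{|\alpha|\le k,\ \alpha_3=0}|\p^\alpha h|_0$.
\item $U=(v,p)$, $\Lambda=(1-\p_1^2-\p_2^2)^{1/2}$, $\omega=-x_3(x_3+b)$, and
$H^\infty=\bigcap_sH^s$.
\item All constants may depend on $g,b,\chi,\nu$, on $c$ and $I$ in \eqref{eos}, and on
upper bounds for $\lam$ and $\sigma$.
\end{itemize}

\section{An overview of the method}

\subsection{The approximation scheme}
For a skew-adjoint operator $L$, the Yosida approximation \cite{Yos} of $\p_tU+LU=0$
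can be written as
\[
\p_tU+L\tU=0,\qquad \tU=U+\eps\p_tU .
\]
Since $\tU=(1+\eps L)^{-1}U$, the generator is bounded. Testing with $\tU$ gives
$\frac12\ddt\|U\|^2+\eps\|\p_tU\|^2=0$.

We apply this with $L$ the acoustic operator and with the material derivative in place
of $\p_t$. The resolvent is then a scalar coercive elliptic problem, and what remains is
transport. The interior equations keep their Eulerian form and the surface still moves
with the transporting velocity. So the approximation preserves the cancellations of the
original problem. In effect it adds a bulk viscosity and a mass diffusion; compare
\cite{GP}. On the surface we add the viscosity $\eps\Lambda^2\p_t\psi$, which is taken
from \cite{LZ} and is in the spirit of \cite{CS}.

\subsection{The uniform estimate}
Four derivatives of a solution, and three derivatives of a difference of solutions,
satisfy the same linear system. We estimate them together. As in \cite{MR,LZ}, we use
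Alinhac's good unknown \cite{Ali}. Normal derivatives are recovered algebraically from
the equations and the vorticity, a classical device for the Euler equations
(see \cite{Sch,Tra}).

The obstacle to uniformity in $\lam$ is that only $\lam\p_t^4p$ is controlled.
In \cite{LZ} it is overcome by a cancellation between an interior and a boundary
commutator. We build that cancellation into the unknown: we differentiate the flux $Bv$
and subtract explicit divergence-free fields. Every error in the continuity equation
then carries a factor $\lam$, and pure time derivatives need no separate treatment.

\section{The nonlinear approximate $\eps$-problem}

We first modify $\rho$ and $\kappa/\lam^2$, as functions of $\lam^2q$, outside the set
$\{\operatorname{dist}(\lam^2q,\R\setminus I)\ge\nu/2\}$. They are then defined on $\R$,
bounded above and below, and satisfy the same kind of bounds on derivatives. The relation
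between $\rho$ and $\kappa$ is never used. Our solutions will stay in the unmodified range.

Let $Z=(Z_v,Z_p)$ and $z$ be polynomials in $t$ with coefficients in $H^\infty(\Om)$ and
$H^\infty(\Sigma)$. They will be chosen in Lemma~\ref{lem:jets} to prevent an initial
layer. The approximate problem for $U=(v,p)$, $\tU=(\tv,\tp)$ and $\psi$ is
\begin{equation}\label{app}
\begin{cases}
\rho Dv+\np\tp=f_1,\qquad \kappa Dp+\np\cdot\tv=\kappa f_2&\text{in }\Om,\\
\tU=U+\eps(DU-Z)&\text{in }\Om,\\
\p_t\psi=\tv\cdot N,\qquad
\tp=-q_e(\psi)+\sigma\cH(\psi)+\eps\Lambda^2(\p_t\psi-z)&\text{on }\Sigma,\\
\tv_3=0&\text{on }\Sigma_b .
\end{cases}
\end{equation}
The coefficients and sources are evaluated at $(\varphi,v,\lam p)$, and from now on
\begin{equation}\label{defb}
D=\pp_t+\tv\cdot\np=\p_t+\bb\cdot\nabla,\qquad
\bb=\big(\tv_1,\ \tv_2,\ J^{-1}(\tv\cdot\NN-\p_t\phi)\big).
\end{equation}
The boundary conditions give $\bb_3=0$ on $\p\Om$. We write
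$\Db=\p_t+\bar\bb\cdot\cn$ for $D$ on $\Sigma$. When $\eps=0$ we have $\tU=U$, and
\eqref{app} is \eqref{sys}.

\section{Uniform energy estimates}

Define
\[
\cN_m(U,\tU,\psi)=\|(v,\lam p,\tv,\lam\tp)\|_{(m)}+\|\nabla\tp\|_{(m-1)}
+|\psi|_{(m)}+\sqrt\sigma\,|\cn\psi|_{(m)},\qquad \cN=\cN_4 .
\]
We treat two cases at once.
\begin{itemize}
\item \textbf{Case A.} $\eps>0$, and we have one solution of \eqref{app} in
$C^\infty([0,T];H^\infty)$. Put $m=4$, $[h]=h$ and $d=1+\cN$.
\item \textbf{Case B.} $\eps=0$, and we have two solutions, the second one primed.
Put $m=3$, $[h]=h-h'$ and $d=\cN_3([U],[U],[\psi])$.
\end{itemize}
Let $a=-q_e'(\psi)-\p_3\tp$ on $\Sigma$. For $\eps=0$ this is the Taylor coefficient
$-\p_3q$.

\begin{prop}\label{prop}
Suppose that each solution satisfies $\cN\le M_0$ and $J\ge\nu$ at $t=0$, and $\cN\le M$
and $J\ge\nu/4$ on $[0,T]$. There are $C_0=C_0(M_0)$ and $T_0=T_0(M,\sigma)>0$ such that,
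if $T\le T_0$,
\[
\sup_{[0,T]}d\le C_0\,d(0),\qquad J\ge\nu/2\ \text{ on }[0,T].
\]
In Case A this holds for all $\eps$ below a threshold depending on $M,\lam,\sigma,Z,z$ and
the initial values. If $a\ge\nu$ at $t=0$, then $T_0$ does not depend on $\sigma$.
\end{prop}

The rest of this section is the proof.

\subsection{Conventions and a chain rule}
Assume $T\le1$. Constants $C_0$ depend on $M_0$, and constants $C$ depend on $M$.
Constants $C_*$ may also depend on $\lam,\sigma,Z,z$ and the initial values, but not
on $\eps$.

We write $O_j$ for a function bounded by $Cd$ in $\|\cdot\|_{(j)}$, or in $|\cdot|_{(j)}$
if it lives on $\Sigma$. Each such bound is derived at a fixed time, so at $t=0$ it holds
with $C_0$ in place of $C$. We write $O_*(\eps)$ for a function bounded by $C_*\eps$ in
$L^2$. Put
\[
\ell=C_0\,d(0)+C\sqrt T\sup_{[0,T]}d,
\]
where the constants may grow from line to line. \emph{It suffices to prove $d\le\ell$}
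and then take $T$ small. In Case A we have $\ell\ge1$, so $C_*\sqrt\eps\le\ell$ for small
$\eps$. In Case B all terms containing $\eps$ are absent. Integration in time gives
\begin{equation}\label{low}
r=O_1\quad\Longrightarrow\quad r\text{ is bounded by }\ell\text{ in }L^2 .
\end{equation}
Hence only the terms of top order in $d$ need to be estimated.

Let $y$ be the list consisting of $v,\tv,\lam p,\lam\tp,\phi$, their first derivatives in
$(t,x)$, and $\nabla\tp$. On $\Sigma$ we use instead the list
$(\psi,\p\psi,\sqrt\sigma\,\p\cn\psi)$. For both lists, $y$ and $y'$ are bounded by $C$ in
the norm of order $3$, and $[y]=O_{m-1}$. In particular $\|\p y\|_\infty\le C$.
For small $T$ it follows that
\begin{equation}\label{coef}
\|y\|_\infty\le C_0,\qquad J\ge\nu/2,\qquad |\bb_3|\le C_0\,\omega,
\end{equation}
and that $a\ge\nu/2$ if $a\ge\nu$ initially. For the last bound in \eqref{coef}, note that
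$\bb_3=0$ on $\p\Om$ and that $\p_3\bb_3$ is a function of $x_3,y,\psi,\p\psi$.

\begin{lem}\label{lem:chain}
Let $F=F(x_3,y)$ be smooth, with $F(x_3,0)\in H^4(\Om)$. For $j=0,1$ and $|\alpha|=m-j$,
\[
\p^\alpha[F]=F_y\,\p^\alpha[y]+O_j .
\]
The same holds on $\Sigma$ for $F=F(y)$ with $F(0)=0$.
\end{lem}
\begin{proof}
We use the product and commutator estimates \eqref{prod} and \eqref{comm}.
In Case A, write $\p^\alpha=\p^\beta\p_\mu$ and
$\p_\mu F=F_y\p_\mu y+\delta_{\mu3}F_{x_3}$. Then commute $\p^\beta$ with $F_y$.
In Case B, $[F]=A[y]$ with $A=\int_0^1F_y(x_3,y'+s[y])\,ds$, and \eqref{comm} gives
$\p^\alpha[F]=A\p^\alpha[y]+O_j$. Finally $A-F_y=O_2$ and
$\|\p^\alpha[y]\|_{(j)}\le C$, so $(A-F_y)\p^\alpha[y]=O_j$.
\end{proof}

\subsection{The differentiated equations}
Fix $\alpha$ with $|\alpha|=m$, and set
\[
\Phi=\p^\alpha[\phi],\qquad \Psi=\p^\alpha[\psi],\qquad
h^\sharp=\p^\alpha[h]-\Phi\,\pp_3h .
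\]
Note that $\Phi$ and $\p_3\Phi$ are $O_0$. The first variation of $\pp_\mu h$ with respect
to $(h,\phi)$ is $\pp_\mu\delta h-\pp_3h\,\pp_\mu\delta\phi$. So Lemma~\ref{lem:chain}
gives Alinhac's identities
\begin{equation}\label{alinhac}
\p^\alpha[\np\tp]=\np\tp^\sharp+O_0,\qquad
\p^\alpha[Dh]=Dh^\sharp+O_0\quad(h=v,\ \lam p).
\end{equation}
Here we used that the first derivatives of $\pp_3\tp$ and $\pp_3h$ are bounded. The second
identity and the second line of \eqref{app} imply
\begin{equation}\label{relax}
\tU^\sharp=U^\sharp+\eps DU^\sharp+O_*(\eps).
\end{equation}

\begin{lem}\label{lem:lin}
There is a vector field $r=O_1$ such that $V=v^\sharp+B^{-1}r$, $\tV=\tv^\sharp+B^{-1}r$,
$Q=p^\sharp$ and $\tQ=\tp^\sharp$ satisfy
\begin{gather}
\rho DV+\np\tQ=O_0,\qquad \kappa DQ+\np\cdot\tV=\lam O_0,\label{L1}\\
(\tV,\tQ)=(V,Q)+\eps D(V,Q)+O_*(\eps).\label{L2}
\end{gather}
If $\alpha_3=0$, then $(B\tV)_3=0$ on $\Sigma_b$, and on $\Sigma$
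\begin{gather}
\tV\cdot N=\Db\Psi+s,\label{L3}\\
\tQ=-\sigma\cn\cdot(G'\cn\Psi+r_1)+a\Psi+r_0+\eps\Lambda^2(\p_t\Psi-\p^\alpha z).\label{L4}
\end{gather}
Here $G'=G'(\cn\psi)$, both $r_0$ and $\sqrt\sigma\,r_1$ are $O_1$, and
$|s|_0+\sqrt\sigma|s|_1\le Cd$.
\end{lem}

\begin{proof}
\emph{Step 1: the flux.} We have $Bu=u+\cM(\phi,u)$, where
$\cM(\theta,u)=(\p_3\theta\,\bar u,\,-\cn\theta\cdot\bar u)$. Put
\[
\cK(\theta,u)=\big(\p_3(\theta\bar u),\,-\cn\cdot(\theta\bar u)\big),\qquad
Su=(\p_3\bar u,\,-\cn\cdot\bar u).
\]
Direct computation shows that
\begin{equation}\label{K}
\dv\cK(\theta,u)=0,\qquad \cM(\theta,u)=\cK(\theta,u)-\theta Su,\qquad
Su+(\np\cdot u)e_3=B\pp_3u .
\end{equation}
By the Leibniz rule,
\[
\p^\alpha[B\tv]=B\p^\alpha[\tv]+\cM(\Phi,\tv)+\sum\cM(\theta,u).
\]
In each term of the finite sum, $\theta$ is a derivative of $\phi$ or $[\phi]$, and
$\|\theta\|_{(i)}\|u\|_{(4-i)}\le Cd$ for some $i\in\{1,2,3\}$. In Case B, to see this,
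expand $[\cM(\phi,v)]=\cM(\phi,[v])+\cM([\phi],v')$ and write
$\cM(\Phi,v')=\cM(\Phi,v)-\cM(\Phi,[v])$. In the last term use $\|\Phi\|_{(1)}\le C$.

By \eqref{prod}, the terms with $i=2,3$ are $O_1$, and those with $i=1$ equal
$\cK(\theta,u)+O_1$. Let $r$ be the sum of all these $O_1$ terms. Then \eqref{K} gives
\begin{equation}\label{flux}
B\tV=\p^\alpha[B\tv]-\cK(\Phi,\tv)-\sum_{i=1}\cK(\theta,u)-\Phi\,(\np\cdot\tv)\,e_3,
\end{equation}
where the sum runs over the terms with $i=1$.

\emph{Step 2: the interior equations.} Since $D(B^{-1}r)=O_0$, \eqref{L2} follows from
\eqref{relax}. The first equation in \eqref{L1} follows from the momentum equation,
Lemma~\ref{lem:chain} and \eqref{alinhac}. For the second, take the divergence of
\eqref{flux}:
\[
J\,\np\cdot\tV=\p^\alpha[J\,\np\cdot\tv]-\p_3(\Phi\,\np\cdot\tv).
\]
By the continuity equation, $\np\cdot\tv$ equals $\lam$ times the function
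$(\kappa/\lam^2)\big(\lam f_2-D(\lam p)\big)$ of $(x_3,y)$. So Lemma~\ref{lem:chain} and
\eqref{alinhac} turn the right side into $-J\kappa DQ+\lam O_0$.

\emph{Step 3: the boundary conditions.} Let $\alpha_3=0$. Near $\Sigma_b$ the functions
$\Phi$ and $\theta$ vanish, so $(B\tV)_3=0$ on $\Sigma_b$. On $\Sigma$, the third component
of \eqref{flux} is \eqref{L3} with
\[
s=\Psi\,(\cn\cdot\bar\bb-\np\cdot\tv)+\sum_{i=1}\cn\cdot(\theta\bar u).
\]
In this sum $(|\theta|_1+\sqrt\sigma|\theta|_2)\|u\|_3\le Cd$. The traces of $u$ and of the
coefficient of $\Psi$ lie in $H^2(\Sigma)$. The bound for $s$ follows.

Differentiating the pressure condition gives \eqref{L4} with
\[
r_1=\p^\alpha[G(\cn\psi)]-G'\cn\Psi,\qquad r_0=-\p^\alpha[q_e(\psi)]+q_e'(\psi)\Psi .
\]
Lemma~\ref{lem:chain} gives $r_1=O_0$. Applied to the function
$\sqrt\sigma\,\p_\mu G(\cn\psi)=G'\sqrt\sigma\,\p_\mu\cn\psi$, it gives
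\[
\sqrt\sigma\,\p_\mu\p^\alpha[G(\cn\psi)]=\sqrt\sigma\,\p_\mu(G'\cn\Psi)+O_0 .
\]
Hence $\sqrt\sigma\,r_1=O_1$. The same argument applies to $r_0$.
\end{proof}

\subsection{Tangential and interior energy estimates}
Let $\omega_\alpha=1$ if $\alpha_3=0$. If $\alpha_3>0$, let $\omega_\alpha=\omega$ and omit
all boundary terms below. Define
\begin{align*}
\cE&=\frac12\io\omega_\alpha^2J\big(\rho|V|^2+\kappa Q^2\big)
+\is\sigma\big(\tfrac12G'\cn\Psi+r_1\big)\cdot\cn\Psi+\big(\tfrac12a\Psi+r_0\big)\Psi,\\
\cD&=\io\omega_\alpha^2J\big(\rho|DV|^2+\kappa|DQ|^2\big)+|\p_t\Psi|_1^2 .
\end{align*}
The quantity $\cD$ is used only in Case A. In Case B, $V$, $\tQ$, $\Psi$ and
$\sqrt\sigma\,\cn\Psi$ have one more derivative in $L^2$, which justifies the computations
that follow.

\emph{Step 1: the energy inequality.} Test \eqref{L1} with $\omega_\alpha^2J(\tV,\tQ)$ and
use $J(\np\tQ\cdot\tV+\tQ\,\np\cdot\tV)=\dv(\tQ B\tV)$. We have $(\tV,\lam\tQ)=O_0$.
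If $\alpha_3>0$, then also $\tQ=O_0$, which controls the term where a derivative falls on
the weight. Therefore
\begin{equation}\label{id}
\io\omega_\alpha^2J\big(\rho DV\cdot\tV+\kappa\,DQ\,\tQ\big)+\is\tQ\,\tV\cdot N\le Cd^2 .
\end{equation}
Insert \eqref{L2}--\eqref{L4}. The part of the boundary integral without $\eps$ is
\[
\is\sigma(G'\cn\Psi+r_1)\cdot\cn(\Db\Psi+s)+(a\Psi+r_0)(\Db\Psi+s).
\]
The matrix $G'$ is symmetric, $\p G'$, $\p a$ and $\nabla\bb$ are bounded, and
$(r_0,\sqrt\sigma r_1)=O_1$. By \eqref{reynolds}, the terms without $\eps$ on the left of
\eqref{id} thus add up to $\cE'$, with an error at most $Cd^2$. The terms with $\eps$ are
bounded below by
\[
\eps\cD-C_*\eps\,(1+\sqrt\cD)(1+|\Psi|_2),
\]
because $|\bar\bb\cdot\cn\Psi+s|_1\le C_*(1+|\Psi|_2)$. Hence
\begin{equation}\label{en}
\cE'+\tfrac\eps2\cD\le Cd^2+C_*\eps\,(1+|\Psi|_2^2).
\end{equation}

\emph{Step 2: the term $\eps|\Psi|_2^2$ in Case A.} Test \eqref{L4} with $\Lambda^2\Psi$.
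Since $G'\ge(1+|\cn\psi|^2)^{-3/2}$, we get
\begin{equation}\label{psi2}
\eps\ddt|\Psi|_2^2+C_*^{-1}|\Psi|_2^2\le C_*(1+|\tQ|_0^2)\le C_*(1+\sqrt\cD).
\end{equation}
The second inequality uses $|\tQ|_0^2\le C\|\tQ\|_0\|\tQ\|_1$ and the bound
$\|\nabla\tQ\|_0\le C(1+\|DV\|_0)$ from \eqref{L1}. By \eqref{L2} we also have
$\eps\|DV\|_0\le C_*$, so $|\tQ|_0^2\le C_*/\eps$. Thus \eqref{psi2} yields
\begin{equation}\label{psi3}
\eps|\Psi|_2^2\le C_*,\qquad \int_0^t|\Psi|_2^2\le C_*+C_*\int_0^t\sqrt\cD .
\end{equation}
Integrate \eqref{en}, use the second bound, and absorb $C_*\eps\sqrt\cD$ into
$\frac\eps2\cD$. In both cases we obtain $\cE\le\ell^2$.

\emph{Step 3: coercivity.} By \eqref{low}, $|r_0|_0+\sqrt\sigma|r_1|_0\le\ell$.
If $a\ge\nu/2$, then $\cE\le\ell^2$ gives
\begin{equation}\label{coer}
\|\omega_\alpha(V,\lam Q)\|_0+|\Psi|_0+\sqrt\sigma|\cn\Psi|_0\le\ell .
\end{equation}
Without the sign condition, \eqref{coer} follows once we know that $|\Psi|_0\le\ell$.
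To prove this we allow $C$ to depend on $\sigma$; this is the only place where we do so.
If $\p^\alpha$ contains a horizontal derivative, then $|\p_t\Psi|_0\le Cd$, which suffices.
If $\p^\alpha=\p_t^m$, then $\Psi$ is the trace of $h=\p_t^{m-1}[\tv\cdot\NN]=O_1$. Hence
\[
|\Psi(t)-\Psi(0)|_0^2\le C\|h(t)-h(0)\|_0\,\|h(t)-h(0)\|_1\le CT\sup d^2 .
\]

\emph{Step 4: the variables $\tV,\tQ$ in Case A.} Differentiating $\cE$ directly and using
\eqref{coer} gives $|\cE'|\le\ell\sqrt\cD+Cd^2$. With \eqref{en} and the first bound in
\eqref{psi3}, this yields $\frac\eps2\cD\le\ell\sqrt\cD+C_*$. So $\eps\sqrt\cD\le\ell$, and
\eqref{L2} gives $\|\omega_\alpha(\tV,\lam\tQ)\|_0\le\ell$. In Case B this is already
contained in \eqref{coer}.

Taking all $\alpha$ in \eqref{coer}, and using \eqref{low}, we first get
\begin{equation}\label{surf}
|[\psi]|_{(m)}+\sqrt\sigma\,|\cn[\psi]|_{(m)}\le\ell .
\end{equation}
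So $\|\Phi\|_0$ and $\|r\|_0$ are at most $\ell$. Returning to the original variables,
\begin{equation}\label{tan}
\|\omega_\alpha\,\p^\alpha[(v,\lam p,\tv,\lam\tp)]\|_0\le\ell\qquad(|\alpha|=m).
\end{equation}

\subsection{Vorticity and normal derivatives}
Let $\zeta=\np\times v$. The momentum equation gives
\[
\np\times Dv=\np\times(\rho^{-1}f_1)-\np(\rho^{-1})\times\np\tp,\qquad
D\zeta=\np\times Dv-\sum_j\np\tv_j\times\pp_jv .
\]
Both right sides are smooth functions of $(x_3,y)$ that vanish at $y=0$. Thus $[D\zeta]$,
$[\zeta]$ and $[\bb]$ are $O_{m-1}$. For $|\gamma|=m-1$, \eqref{prod} gives
\[
D\p^\gamma[\zeta]=\p^\gamma[D\zeta]
-\big(\p^\gamma(\bb\cdot\nabla[\zeta])-\bb\cdot\nabla\p^\gamma[\zeta]\big)
-\p^\gamma([\bb]\cdot\nabla\zeta')=O_0,
\]
where the term with $\zeta'$ occurs only in Case B. So $\|\p^\gamma[\zeta]\|_0\le\ell$ by
\eqref{reynolds}. Since $\np\times\tv=\zeta+\eps\np\times(Dv-Z_v)$, we also have
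$\|\p^\gamma[\np\times\tv]\|_0\le\ell$.

Now apply Lemma~\ref{lem:chain} with $j=1$ to $\np\times\tv$ and to the two equations in the
first line of \eqref{app}. By \eqref{low}, \eqref{coef} and \eqref{surf},
\[
\|\np\p^\gamma[\tp]\|_0+\|\np\cdot\p^\gamma[\tv]\|_0+\|\np\times\p^\gamma[\tv]\|_0
\le C_0\|D\p^\gamma[(v,\lam p)]\|_0+\ell .
\]
We have $\np=(\cn,0)+J^{-1}\NN\p_3$, and $|u|\le|\NN\cdot u|+|\NN\times u|$ for every
vector $u$. Together with $|\bb_3|\le C_0\omega$, this gives
\begin{equation}\label{normal}
\|\nabla\p^\gamma[\tp]\|_0+\|\p_3\p^\gamma[\tv]\|_0
\le C_0\|(\p_t,\cn,\omega\p_3)\,\p^\gamma[(v,\lam p,\tv)]\|_0+\ell .
\end{equation}

We now remove the weight from \eqref{tan} by induction on $\alpha_3$. There is no weight
when $\alpha_3=0$. Suppose it has been removed for $\alpha_3\le k$. For $\gamma_3\le k$, the
right side of \eqref{normal} is then at most $\ell$. This bounds $\nabla\p^\gamma[\tp]$, and
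it bounds $\p^\alpha[(\tv,\lam\tp)]$ for $\alpha_3=k+1$. In Case A, \eqref{relax} and
\eqref{damp} transfer the latter bound to $\p^\alpha(v,\lam p)$; in Case B the two
quantities coincide. This completes the induction.

With \eqref{low} and \eqref{surf} we conclude that $d\le\ell$.
Proposition~\ref{prop} is proved.\qed

\section{Well-posedness of the approximate system}

In this section $\eps,\lam,\sigma>0$ are fixed, and constants may depend on them and on $Z,z$.

\begin{prop}\label{prop:exist}
For data $(U_0,\psi_0)\in H^\infty$ with $J\ge\nu/2$, problem \eqref{app} has a solution in
$C^\infty([0,T];H^\infty)$. No compatibility condition is needed. The solution can be
continued within $0\le t\le1$ as long as $\|U\|_4+|\psi|_5$ stays bounded and $J\ge\nu/2$.
\end{prop}

\begin{proof}
Write $\eta$ for $\p_t\psi$. Then \eqref{app} splits into the linear stationary problem
\begin{equation}\label{stat}
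\begin{cases}
\rho\big(Z_v+\eps^{-1}(\tv-v)\big)+\np\tp=f_1,\qquad
\kappa\big(Z_p+\eps^{-1}(\tp-p)\big)+\np\cdot\tv=\kappa f_2&\text{in }\Om,\\
\tv\cdot N=\eta,\qquad \tp=-q_e(\psi)+\sigma\cH(\psi)+\eps\Lambda^2(\eta-z)&\text{on }\Sigma,\\
\tv_3=0&\text{on }\Sigma_b
\end{cases}
\end{equation}
for $(\tU,\eta)$, given $(t,U,\psi)$, and the evolution equations
\begin{equation}\label{evol}
\p_tU+\bb\cdot\nabla U=Z+\eps^{-1}(\tU-U),\qquad \p_t\psi=\eta .
\end{equation}
Here $\bb$ is defined by \eqref{defb} with $\chi\eta$ in place of $\p_t\phi$. It is tangent
to $\p\Om$ for every state $(U,\psi)$.

\emph{Step 1: the stationary problem.} Let $s\ge3$, $J\ge\nu/4$, and
$n_s:=1+\|U\|_s+|\psi|_{s+1}<\infty$. Put
\[
v_*=v-\eps Z_v+\eps\rho^{-1}f_1,\qquad p_*=\kappa(f_2-Z_p+\eps^{-1}p),\qquad
\eta_*=z+\eps^{-1}\Lambda^{-2}\big(q_e(\psi)-\sigma\cH(\psi)\big).
\]
Then $v_*,p_*\in H^s(\Om)$ and $\eta_*\in H^{s+1}(\Sigma)$. Problem \eqref{stat} says that
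\begin{equation}\label{elim}
\tv=v_*-\eps\rho^{-1}\np\tp,\qquad \eta=\eta_*+\eps^{-1}\Lambda^{-2}(\tp|_\Sigma),
\end{equation}
and that, for all $\theta\in H^1(\Om)$,
\[
\io J\Big(\frac\eps\rho\np\tp\cdot\np\theta+\frac\kappa\eps\,\tp\,\theta\Big)
+\frac1\eps\is\theta\,\Lambda^{-2}\tp
=\io J\big(v_*\cdot\np\theta+p_*\theta\big)-\is\eta_*\theta .
\]
The left side is coercive on $H^1(\Om)$, so the Lax--Milgram lemma gives a unique $\tp$.

Its regularity is obtained in the usual way. Take horizontal difference quotients, which
commute with $\Lambda^{-2}$, and read off the normal derivatives from the equation. For a
general right side $\io(h\cdot\nabla\theta+h_0\theta)+\int_{\p\Om}h_1\theta$ this gives
\[
\|\tp\|_{k+1}\le C(n_3)\Big(\|(h,h_0)\|_k+\|h_1\|_{H^k(\p\Om)}+n_{\max(k,3)}\|\tp\|_k\Big),
\qquad 1\le k\le s .
\]
By induction, $\tp\in H^{s+1}$. By \eqref{elim} and the Moser estimates,
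\begin{equation}\label{tame}
\|(\tU,\bb)\|_s+|\eta|_{s+1}\le C(n_{s-1})\,n_s\qquad(s\ge4).
\end{equation}
The linear problem is invertible, and its coefficients depend smoothly on the state. Hence,
for each $s\ge3$, the map $(t,U,\psi)\mapsto(\tU,\bb,\eta)$ is smooth from
$[0,1]\times H^s\times H^{s+1}$ to $H^s\times H^s\times H^{s+1}$, and Lipschitz on bounded sets.

\emph{Step 2: the evolution.} Start from the state equal to $(U_0,\psi_0)$ for all $t$, and iterate
\[
\p_tU^{(k+1)}+\bb^{(k)}\cdot\nabla U^{(k+1)}=Z+\eps^{-1}(\tU^{(k)}-U^{(k)}),\qquad
\p_t\psi^{(k+1)}=\eta^{(k)} .
\]
By \eqref{transport} and \eqref{tame}, the iterates have $n_4$ bounded and $J\ge\nu/4$ on an
interval whose length depends only on $n_4(0)$. Both estimates are linear in $n_s$. So
induction on $s$ and Gr\"onwall's inequality bound every $n_s$ on the same interval.

The difference of two consecutive iterates solves a transport equation. By the Lipschitz
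bound of Step 1 with $s=3$, and the bound for $\nabla U^{(k)}$ in $H^3$, the iteration
contracts in $C_t(H^3\times H^4)$ on a possibly shorter interval, again depending only on
$n_4(0)$. By interpolation it converges in every $H^s$. Smoothness in time follows from
\eqref{evol}. The continuation statement follows from the lower bound on the existence time.
\end{proof}

\begin{lem}\label{lem:jets}
Let $(U^\circ,\psi^\circ)$ be a polynomial in $t$ with coefficients in $H^\infty$ that
satisfies \eqref{sys} up to errors $O(t^5)$ in every Sobolev norm. Let $D^\circ$ be its
material derivative. Let $Z$ and $z$ be the Taylor polynomials of degree $4$ of
$D^\circ U^\circ$ and $\p_t\psi^\circ$ at $t=0$. Then the solution of \eqref{app} with data
$(U^\circ,\psi^\circ)|_{t=0}$ satisfies
\[
(U,\tU,\psi)=(U^\circ,U^\circ,\psi^\circ)+O(t^5).
\]
In particular, $\cN(0)$ does not depend on $\eps$.
\end{lem}
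\begin{proof}
Suppose that $(U,\psi)=(U^\circ,\psi^\circ)+O(t^k)$ with $k\le5$, which is true for $k=1$.
Then $(U^\circ,\p_t\psi^\circ)$ solves \eqref{stat} up to $O(t^k)$. By Step 1 above,
$(\tU,\eta)=(U^\circ,\p_t\psi^\circ)+O(t^k)$. Now \eqref{evol} gives
$\p_t(U-U^\circ,\psi-\psi^\circ)=O(t^k)$, so the hypothesis holds with $k+1$.
\end{proof}

\section{Well-posedness and incompressible limit of the water wave system}

We first compare the norms. For $\eps=0$, uniformly in $\lam$ and $\sigma$,
\begin{equation}\label{equiv}
E+|\psi|_4^2\le P(\cN),\qquad \cN\le P(E+|\psi|_4^2).
\end{equation}
Only $|\p_t^k\psi|_{4-k}$, $1\le k\le4$, needs comment. It is bounded by induction from
$\p_t^k\psi=\p_t^{k-1}(v\cdot N)$ and the trace theorem. Also
$|\psi|_4^2\le C(1+\sigma^{-1})E$. In the same way, in Case B, $d^2$ and $[E]$ are
comparable, with constants depending only on $M$ and $\sigma$.

\subsection{Existence}
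Let the data be admissible, and take the polynomials $(U^n,\psi^n)$ of Lemma~\ref{lem:data}.
For each $n$, solve \eqref{app} with the data and the functions $Z^n,z^n$ of
Lemma~\ref{lem:jets}. For large $n$ the hypotheses of Proposition~\ref{prop} at $t=0$ hold
with $\nu/2$ in place of $\nu$, and with $M_0$ depending only on $E(0)+|\psi_0|_4^2$. We
rename $\nu/2$ as $\nu$ when applying that proposition.

Set $M=2C_0(1+M_0)$ and $T=T_0(M,\sigma)$, taking $C_0\ge1$. Choose $\eps_n\to0$ below the
threshold of Proposition~\ref{prop}, and so small that the coefficients of
$\eps_n(Z^n,z^n)$ tend to $0$ in $H^4$. As long as $\cN\le M$ and $J\ge\nu/4$, the
proposition gives $\cN\le M/2$ and $J\ge\nu/2$. By continuity and
Proposition~\ref{prop:exist}, these solutions exist on $[0,T]$ with $\cN\le M$.

For fixed $\lam$ and $\sigma$, the functions $U,\tU,\psi,\cn\psi$ are then bounded in
$W^{2,\infty}$ in space-time. A subsequence converges in $C^1_{\rm loc}$. The terms
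$\eps_n(DU-Z^n)$ and $\eps_n\Lambda^2(\p_t\psi-z^n)$ tend to zero. So the limit solves
\eqref{sys} with the given data, and $\cN\le M$ for almost every $t$.

This bound holds for every $t$. Indeed, derivatives of order at most three are Lipschitz in
time with values in $L^2$, so their spatial derivatives are weakly continuous. The remaining
ones, $\p_t^4U$ and $\p_t^4\psi$, are expressed through these by the equations.

We have $\|\lam^2(q-q_0)\|_\infty+|\psi-\psi_0|_\infty\le CT$. After decreasing $T$, the
solution stays in the range where the coefficients were not modified, and
$|\psi|_\infty\le2$. Finally, \eqref{equiv} gives $E(t)\le\Gamma(A,E(0))$ with
$A=\sigma+\sigma^{-1}$, for a function $\Gamma$ that we may take continuous and nondecreasing
in each variable. The inequality $\Gamma(A,E)\le(1+\Gamma(A,A))(1+\Gamma(E,E))$ puts this in
the form stated in Theorem~\ref{thm1}.

\subsection{Uniqueness and continuous dependence on the data}
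Case B of Proposition~\ref{prop} gives $[E](t)\le C[E](0)$ on $[0,T]$, after decreasing $T$
if necessary. Suppose two solutions have the same data. The equations determine their time
derivatives at $t=0$, so $d(0)=0$ and they agree for a short time. The length of that time
depends only on their bounds, so the argument can be repeated on the whole interval. This
proves Theorem~\ref{thm1}.\qed

\subsection{Incompressible and zero surface tension limits}
Under the sign condition, $M$ and $T$ above do not depend on $\lam$ or $\sigma$. This proves
the first part of Theorem~\ref{thm2}.

Let $\lam,\sigma\to0$. The bound $\cN\le M$ gives $\|\rho-\rho_e(\varphi)\|_4\le C\lam$ and
$|\sigma\cH|_{(3)}\le C\sqrt\sigma$. The boundary condition and Poincar\'e's inequality in
$x_3$ then give $\|p\|_{(3)}\le C$. By the Arzel\`a--Ascoli theorem and interpolation, a
subsequence of $(\psi,v)$ converges in the stated topologies, and $(p,\nabla p)$ converges
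locally uniformly. The limit $(\xi,w,\pi)$ solves \eqref{inc}, with $\cN\le M$,
$\|\pi\|_{(3)}\le C$, and $a\ge\nu$ at $t=0$.

It remains to show that two such limits coincide. The pressure satisfies
\[
\np\cdot\np\pi=-\sum_{i,j}\pp_iw_j\,\pp_jw_i\ \text{ in }\Om,\qquad
\pi=g\xi\ \text{ on }\Sigma,\qquad \p_3\pi=0\ \text{ on }\Sigma_b .
\]
Differentiate this problem $k\le2$ times in $t$. Together with \eqref{inc}, it determines
$\p_t^k\pi$, $\p_t^{k+1}w$ and $\p_t^{k+1}\xi$ at $t=0$ successively from $(\xi_0,w_0)$.
So $d(0)=0$ for the two limits.

The proof of Proposition~\ref{prop} in Case B, under the sign condition, applies when
$\lam=\sigma=0$. The terms containing $\lam$ or $\sigma$ are absent, \eqref{flux} gives
$\np\cdot\tV=0$, and $\tQ\in H^1(\Om)$ because $\|\pi\|_{(3)}\le C$. Hence $d=0$ on $[0,T]$,
and the whole family converges.\qed

\appendix
\section{Auxiliary results}

\paragraph{Products.} On $\Om$ and on $\Sigma$ we have $H^2\subset L^\infty$ and
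$H^1\subset L^4$. With the Leibniz rule this gives
\begin{equation}\label{prod}
\|h_1h_2\|_{(j)}\le C\|h_1\|_{(i)}\|h_2\|_{(k)}\qquad
\text{if } j\le\min(i,k)\text{ and } i+k\ge j+2 .
\end{equation}
Applying \eqref{prod} to each term $\p^\beta A\,\p^{\alpha-\beta}h$, $\beta\ne0$, we get
\begin{equation}\label{comm}
\|\p^\alpha(Ah)-A\p^\alpha h\|_{(3-|\alpha|)}\le C\|A\|_{(3)}\|h\|_{(2)}\qquad(|\alpha|\le3).
\end{equation}
Likewise, if $F$ is $C^3$, then $y\mapsto F(x_3,y)-F(x_3,0)$ is bounded in $\|\cdot\|_{(3)}$
and Lipschitz in $\|\cdot\|_{(2)}$ on sets bounded in $\|\cdot\|_{(3)}$. Coefficients that
are smooth functions of $x_3$ alone may be added to $A$ in \eqref{comm}.

\paragraph{Transport.} Let $\bb$ be Lipschitz and tangent to $\p\Om$, and let
$D=\p_t+\bb\cdot\nabla$. Then
\begin{equation}\label{reynolds}
\ddt\io h=\io(Dh+h\dv\bb),\qquad \ddt\is h=\is(\Db h+h\,\cn\cdot\bar\bb).
\end{equation}
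If $h+\eps Dh=f$ and $\eps\|\dv\bb\|_\infty\le1$, testing with $h$ gives
$\eps\ddt\|h\|_0+\frac12\|h\|_0\le\|f\|_0$. Hence
\begin{equation}\label{damp}
\|h(t)\|_0\le\|h(0)\|_0+2\sup_{[0,t]}\|f\|_0 .
\end{equation}
A bound of this type, with $\p_t$ in place of $D$, is used in \cite{CS}.

If $\bb,f\in C_tH^\infty$ and $h(0)\in H^\infty$, then $Dh=f$ has a unique solution in
$C_tH^\infty(\Om)$, and
\begin{equation}\label{transport}
\ddt\|h\|_s\le C_s\big(\|\bb\|_3\|h\|_s+\|\bb\|_s\|h\|_3\big)+\|f\|_s\qquad(s\ge3).
\end{equation}
For existence, extend the data to $\Sigma\times\R$, solve along characteristics
\cite[Chapter 3]{BCD}, and restrict to $\Om$, which the flow preserves. The estimate follows
from \eqref{reynolds} and the Moser commutator inequality.

\section{Construction of initial data}

We smooth the data by correcting normal derivatives one at a time, in the manner of Rauch and
Massey \cite{RM}. Here $\lam$ and $\sigma$ are fixed. Write $U_k=(v_k,p_k)$ and $\psi_k$ for
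the $k$-th time derivatives at $t=0$.

\begin{lem}\label{lem:data}
For admissible data there are polynomials $(U^n,\psi^n)$ in $t$, with coefficients in
$H^\infty$, that satisfy \eqref{sys} up to errors $O(t^5)$ in every Sobolev norm. They can be
chosen so that $U^n_k\to U_k$ in $H^{4-k}(\Om)$ and $\psi^n_k\to\psi_k$ in $H^{5-k}(\Sigma)$
for $0\le k\le4$.
\end{lem}

\begin{proof}
\emph{Step 1: regularity of the surface.} Since $E(0)<\infty$, we have $\psi_k\in H^{5-k}$ for
$k\le4$. Let $k\le3$. Since $\cH=-G'(\cn\psi):\cn^2\psi$, the $k$-th compatibility condition
expresses $G'(\cn\psi_0):\cn^2\psi_k$ through $p_k|_\Sigma\in H^{3.5-k}$ and terms in
$H^{4-k}$. The matrix $G'(\cn\psi_0)$ is uniformly elliptic and differs from the identity by
an element of $H^4$. Elliptic regularity on $\Sigma$ gives $\psi_k\in H^{5.5-k}$.

\emph{Step 2: smoothing.} Regard $U_0,\psi_0,\dots,\psi_5$ as independent. The interior
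equations determine $U_1,\dots,U_5$ from them. For $k\le4$, $U_k\in H^{4-k}$ depends
continuously on $U_0\in H^4$ and $\psi_j\in H^{5-j}$, $j\le k$. Define the boundary defects
at $t=0$ by
\[
\delta_k=\p_t^k\big(v\cdot N-\p_t\psi,\ p+q_e(\psi)-\sigma\cH(\psi)\big)\ \text{ on }\Sigma,
\qquad \delta_k=\p_t^kv_3\ \text{ on }\Sigma_b .
\]
Approximate $U_0$ in $H^4$, $\psi_k$ in $H^{5.5-k}$ for $k\le3$, and $\psi_4$ in $H^1$, by
$H^\infty$ functions. Put $\psi_5=0$. All defects are now in $H^\infty$. For $k\le3$ they tend
to zero in $H^{3.5-k}$, by continuity and \eqref{compat}.

\emph{Step 3: correction.} We remove $\delta_0,\dots,\delta_4$ in turn by changing $U_0$.
Solved for the time derivative, the interior equations read
$\p_tU=\mathbb A\,\p_3U+\cdots$, where the omitted terms contain no normal derivative of $U$.
By induction, $U_k=\mathbb A^k\p_3^kU_0+\cdots$, where the omitted terms contain at most $k-1$
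normal derivatives of $U_0$. Once $\delta_0=0$, we have $\bb_3=0$ on $\p\Om$ at $t=0$, and there
\[
\mathbb A(u,\pi)=-\big(\rho^{-1}\pi N,\ \kappa^{-1}u\cdot N\big),\qquad
\text{with } N=e_3\text{ on }\Sigma_b .
\]
So $\mathbb A$ is an automorphism of the plane $\R N\times\R$.

At step $k$, add to $U_0$ a function $\theta$ with $\p_3^j\theta=0$ for $j<k$ and
$\p_3^k\theta=\beta$ on $\p\Om$. This leaves $\delta_0,\dots,\delta_{k-1}$ unchanged. It
changes $\delta_k$ by $(u\cdot N,\pi)$ on $\Sigma$ and by $u_3$ on $\Sigma_b$, where
$(u,\pi)=\mathbb A^k\beta$. Choose $\beta$ in the above plane so as to cancel $\delta_k$,
taking $\pi=0$ on $\Sigma_b$. Then $\beta\in H^\infty$, and $\beta\to0$ in $H^{3.5-k}$ if $k\le3$.

For $k\le3$, use $\theta=\frac{x_3^k}{k!}\chi(x_3\Lambda)\beta$ for the top and the reflected
formula for the bottom. Then $\theta\in H^\infty$ and $\|\theta\|_4\le C|\beta|_{3.5-k}\to0$.
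By continuity, the remaining defects of order at most three still tend to zero.
For $k=4$, use $\theta=\frac{x_3^4}{4!}\chi(Rx_3)\beta$ and its reflection. Its $H^4$ norm is
$O(R^{-1/2})$ for fixed $\beta$, so it is as small as we wish when $R$ is large.

The polynomials $\sum_{k\le5}(U_k,\psi_k)t^k/k!$ formed from the corrected data have the
required properties.
\end{proof}

\end{document}
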